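# The critical CR GJMS operator without pseudodifferential calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiao (in dimension three) and Takeuchi (in all dimensions) proved that the critical CR GJMS operator on a closed embeddable strictly pseudoconvex CR manifold is essentially self-adjoint, with closed range and discrete spectrum. We give a short proof that uses no Heisenberg calculus, no Fourier integral operators and no information about the Szegő kernel. Beyond textbook elliptic theory and functional analysis, the only analytic input is the $L^2$ closed range of $\bar\partial_b$, which is equivalent to embeddability.

## 1. Introduction

Let $M$ be a closed embeddable strictly pseudoconvex CR manifold of dimension $2n+1\ge3$, with contact form $\theta$ and volume form $\theta\wedge(d\theta)^n$. Let $P$ be the critical CR GJMS operator of Gover and Graham [GG], which has order $m=2n+2$. We give it the maximal domain $\{u\in L^2: Pu\in L^2\}$, with $Pu$ taken in the sense of distributions.

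Let $K$ be the $L^2$-closure of the complex span of the smooth CR pluriharmonic functions. Let $H^k$ be the Folland–Stein spaces, recalled in §2.

**Theorem** (Hsiao [Hs2] for $n=1$; Takeuchi [T1]).

- **(a)** *$P$ is self-adjoint, $C^\infty(M)$ is a core for it, and its range is closed.*
- **(b)** *The spectrum of $P$ is a discrete subset of $\mathbb R$ consisting of eigenvalues. The eigenspace of each nonzero eigenvalue is a finite-dimensional subspace of $C^\infty(M)$. The space $\ker P\cap C^\infty(M)$ is dense in $\ker P$.*
- **(c)** *$\ker P\cap K^\perp$ is a finite-dimensional subspace of $C^\infty(M)$.*
- **(d)** *For every $k\in\mathbb Z$, the orthogonal projection $\Pi$ onto $\ker P$ is bounded on $H^k$, and the partial inverse $G$ of $P$ is bounded from $H^k$ to $H^{k+m}$.*
- **(e)** *$M$ has a contact form with zero CR $Q$-curvature if and only if the CR $Q$-curvature of $\theta$ is orthogonal to $\ker P\cap C^\infty(M)$.*

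Parts (a) and (b) are the main theorems of [T1], (c) and (e) are its applications, and (d) is the regularity it obtains.

### Previous proofs

Hsiao used Fourier integral operators with complex phase. Takeuchi's proof is the simplest I know, and the only one I know for all $n$. With $S$ the Szegő projection, it rests on four ingredients:

1. the Heisenberg symbol calculus, including model convolution operators, which are used to commute the Reeb field with $S$;
2. the theorem of Beals and Greiner [BG] that $S$ and the partial inverse $N$ of the Kohn Laplacian belong to that calculus;
3. the fact that $S\bar S$ is smoothing, deduced from the microlocal description of the Szegő kernel [Hs1, Hs2];
4. an asymptotic summation giving $G_\infty$ such that $G_\infty P+S+\bar S-I$ is smoothing.

The later three-dimensional treatment in [T2, T3] also uses the Heisenberg calculus and the smoothing property of $S\bar S$. The recent lower bounds for $P$ in [T4] build on [T1].

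### What is new

The statements are known. The contribution is a proof that needs none of the four ingredients. It has two ideas.

- **Work on $K^\perp$ instead of approximating the projection onto $\ker P$.** On $K^\perp$ both $S$ and $\bar S$ vanish, so their interaction never arises. One commutator of differential operators gives a regularity estimate there, and the whole theorem follows from that estimate (§3).
- **Use an anticommutator to control $N$.** Section 3 needs only the fact that $N$ gains two derivatives. We derive this from closed range by an identity $\Lambda D+D\Lambda=2D^3+(\text{first order})$, where $D$ is built from $\bar\partial_b$ and $\bar\partial_b^*$ (§4). The argument is the same in every dimension and needs no microlocalization. To my knowledge it is new.

Section 3 alone replaces the argument of [T1]. Sections 4 and 5 prove, by elementary means, estimates that [T1] takes from the Heisenberg calculus.

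Several ideas are borrowed. The operator $G_0$ in §3 is essentially Takeuchi's first approximate inverse, and he too exploits the good commutation of the Reeb field. Using closed range to pass between functions and $(0,1)$-forms goes back to Kohn [K1]. The integral in Lemma 4 is Heinz's solution of the Sylvester equation (see [BR]). Section 5 uses the elliptic regularization of Kohn and Nirenberg [KN].

## 2. Notation and quoted facts

### Differential operators

A vector field is *horizontal* if $\theta$ annihilates it. Vector bundles are Hermitian, and vector fields act on sections through a fixed metric connection. Let $\mathcal D^j$ denote the differential operators that are locally sums of products of at most $j$ horizontal fields, with smooth matrix coefficients. This class is closed under formal adjoints.

Let $T$ be the Reeb field. It preserves the volume form, so $iT$ is formally self-adjoint. A local frame $Z_1,\dots,Z_n$ of $T^{1,0}M$ that is orthonormal for the Levi form satisfies

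$$[Z_\alpha,\bar Z_\beta]\equiv-i\delta_{\alpha\beta}T \pmod{\mathcal D^1}. \tag{1}$$

Thus $T\in\mathcal D^2$. Since $[T,X]$ is horizontal whenever $X$ is, Leibniz's rule gives

$$[T,\mathcal D^j]\subset\mathcal D^j. \tag{2}$$

On functions, put

$$\Box=\bar\partial_b^*\bar\partial_b,\qquad L_\mu=\tfrac12(\Box+\bar\Box)+\tfrac i2\mu T\quad(\mu\in\mathbb R).$$

Then $L_n=\Box$ and $L_{-n}=\bar\Box$ [L, Theorem 2.3]. By (2),

$$[L_\mu,L_\nu]=\tfrac i2(\mu-\nu)[T,L_\nu]\in\mathcal D^2. \tag{3}$$

### Sobolev spaces

Fix real horizontal fields $X_1,\dots,X_r$ that span $\ker\theta$ at every point. For $k\ge0$, let $H^k$ be the completion of $C^\infty$ in the norm

$$\|u\|_k^2=\sum_{j\le k}\ \sum_{a_1,\dots,a_j}\|X_{a_1}\cdots X_{a_j}u\|_{L^2}^2 .$$

Let $H^{-k}$ be its dual under the $L^2$ pairing. These are spaces of distributions, and $C^\infty$ is dense in each. Since $T\in\mathcal D^2$, the space $H^{2k}$ embeds in the ordinary Sobolev space $W^k$ for $k\geq 0$. Hence $\bigcap_kH^k=C^\infty$, and $H^2\hookrightarrow L^2$ is compact.

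We say that a linear operator on $C^\infty$ has **order $j$** if it extends boundedly $H^{k+j}\to H^k$ for all $k\in\mathbb Z$. This is only a mapping property. Orders add under composition, and elements of $\mathcal D^j$ have order $j$. Identities between such operators extend from $C^\infty$ to every $H^k$ by density.

### Quoted facts

We use the following results, all of which are also inputs to [T1].

- **(F1)** $P$ is real and formally self-adjoint [GG, Proposition 5.1]. It annihilates CR pluriharmonic functions [Hi, §3.2].
- **(F2)** $P-L_nL_{n-2}\cdots L_{-n}\in\mathcal D^{2n+1}$, with $P$ normalized as in [T1]. See [GG] and [Po, Proposition 3.5.7 and its proof].
- **(F3)** The maximal $L^2$ extension of $\bar\partial_b$ on functions has closed range [K2].

Facts (F1) and (F2) are local and come from the construction of $P$. Fact (F3) is our only use of embeddability. For part (e) we also use the law $\hat Q=e^{-(n+1)\Upsilon}(Q+P\Upsilon)$ for $\hat\theta=e^\Upsilon\theta$ [FH].

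### Two estimates

The next two lemmas are classical [FS, BG]. We prove Lemma 1 from scratch in §5, and deduce Lemma 2 from Lemma 1 and (F3) in §4.

**Lemma 1.** *Let $\Lambda\in\mathcal D^2$ be formally self-adjoint on a Hermitian bundle. Suppose that in local trivializations $\Lambda\equiv L_\mu\pmod{\mathcal D^1}$, where $L_\mu$ acts componentwise and $|\mu|<n$. After a large constant is added to $\Lambda$, it is a positive bijection of $C^\infty$, it has an orthonormal basis of smooth eigensections, and*

$$\|u\|_k\asymp\|\Lambda^{k/2}u\|_0\qquad\text{for each }k\in\mathbb Z .$$

*In particular, $\Lambda^{-1}$ has order $-2$.*

**Lemma 2.** *Let $S$ be the orthogonal projection of $L^2(M)$ onto $\ker\bar\partial_b$. There is an operator $N$ of order $-2$ with*

$$\Box N=N\Box=I-S.$$

*In particular, $S$ has order $0$ and $S\Box=\Box S=0$.*

Complex conjugation gives corresponding operators $\bar N$ and $\bar S$ for $\bar\Box$.

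## 3. Proof of the theorem

**Proposition 3.** *Let $k\ge-m$. If $u\in K^\perp$ and $Pu\in H^k$, then $u\in H^{k+m}$ and*

$$\|u\|_{k+m}\le C_k\big(\|Pu\|_k+\|u\|_0\big). \tag{4}$$

*Proof.* The projection $S$ maps smooth functions to smooth CR functions, and these lie in $K$. By density, the ranges of $S$ and $\bar S$ on $L^2$ lie in $K$. Hence $Su=\bar Su=0$, so

$$u=\Box Nu=\bar N\bar\Box u. \tag{5}$$

For a large constant $c$, put

$$U=\prod_{j=1}^{n-1}(L_{n-2j}+c),\qquad V=U\bar\Box ,$$

with $U=I$ if $n=1$. By Lemma 1, $U^{-1}$ has order $2-2n$. By (F2), $\Box V-P$ has order $2n+1$. By (3), $[V,\Box]$ has order $2n$.

Since $u=\Box Nu$ and $S\Box=0$,

$$SVu=SV\Box Nu=S[V,\Box]Nu .$$

Therefore

$$Vu=N\Box Vu+SVu=NPu+R_1u,$$

where $R_1=N(\Box V-P)+S[V,\Box]N$ has order $2n-1$. Apply $\bar NU^{-1}$, which has order $-2n$, and use (5). This gives

$$u=G_0Pu+R_0u, \tag{6}$$

where $G_0=\bar NU^{-1}N$ has order $-m$ and $R_0=\bar NU^{-1}R_1$ has order $-1$.

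If $u\in H^j$ with $j<k+m$, then (6) gives $u\in H^{j+1}$ and $\|u\|_{j+1}\le C(\|Pu\|_k+\|u\|_j)$. Start at $j=0$ and iterate. ∎

**Proof of (a), (b) and (c).** By (F1), the maximal operator $P$ is the adjoint of $P|_{C^\infty}$, and $K\subset\ker P$. Proposition 3 gives

$$\operatorname{Dom}P=K\oplus(H^m\cap K^\perp).$$

An element of $K$ is an $L^2$-limit of smooth functions annihilated by $P$. An element of $H^m$ is an $H^m$-limit of smooth functions. In both cases the convergence holds in the graph norm of $P$. Thus $C^\infty$ is a core, and $P^*=(P|_{C^\infty})^*=P$.

It follows that $P=0\oplus P'$ on $K\oplus K^\perp$, with $P'$ self-adjoint. By (4) with $k=0$ and the compactness of $H^m\hookrightarrow L^2$, the operator $P'$ has compact resolvent. Its spectrum therefore consists of eigenvalues of finite multiplicity, with no finite accumulation point. All its eigenfunctions are smooth, because for an eigenfunction Proposition 3 improves $u\in H^k$ to $u\in H^{k+m}$.

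The summand $K$ contributes only the eigenvalue $0$. This proves the spectral assertions in (b). It also proves (c), since $\ker P\cap K^\perp=\ker P'$. The range of $P$ is closed because $0$ is isolated in the spectrum. Finally, smooth functions are dense in both summands of $\ker P=K\oplus\ker P'$. ∎

**Proof of (d).** Let $f$ be smooth. The function $u=f-\Pi f$ lies in $K^\perp$ and satisfies $Pu=Pf$. So (4) gives $\|u\|_k\le C\|f\|_k$ for $k\ge0$. By duality, $\Pi$ has order $0$.

Next, $Gf\in K^\perp$ and $PGf=f-\Pi f$. Hence

$$\|Gf\|_{k+m}\le C(\|f\|_k+\|Gf\|_0)\qquad(k\ge-m).$$

The case $k=0$ shows that $G:H^0\to H^m$ is bounded, so $\|Gf\|_0\le C\|f\|_{-m}$ by duality. This proves the claim for $k\ge-m$, and duality gives the remaining $k$. ∎

**Proof of (e).** We must solve $P\Upsilon=-Q$ with $\Upsilon$ real and smooth. The condition is necessary because $P$ is symmetric. If it holds, then $Q\perp\ker P$ by (b), so $\Upsilon=-GQ$ is a solution. It is smooth by (d), and real because $P$ and $Q$ are real. ∎

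## 4. Proof of Lemma 2

### An anticommutator identity

On pairs consisting of a function and a $(0,1)$-form, define

$$D(f,\omega)=(\bar\partial_b^*\omega,\ \bar\partial_bf).$$

Let $\Box_1=\bar\partial_b\bar\partial_b^*+\bar\partial_b^*\bar\partial_b$ be the Kohn Laplacian on $(0,1)$-forms. Its second term vanishes if $n=1$. In a local orthonormal frame, (1) gives, modulo $\mathcal D^1$,

$$(\Box_1\omega)_\beta\equiv-\sum_\alpha\bar Z_\beta Z_\alpha\omega_\alpha-\sum_\alpha Z_\alpha(\bar Z_\alpha\omega_\beta-\bar Z_\beta\omega_\alpha)\equiv(\Box-iT)\omega_\beta=L_{n-2}\,\omega_\beta .$$

Consequently both blocks of

$$\Lambda=\big(\Box-\tfrac i2T+c\big)\oplus\big(\Box_1+\tfrac i2T+c\big)$$

are congruent to $L_{n-1}$ modulo $\mathcal D^1$. Since $|n-1|<n$, Lemma 1 applies for large $c$. In this section we use the equivalent norms $\|u\|_k=\|\Lambda^{k/2}u\|_0$.

Because $\bar\partial_b^2=0$, we have $\Box_1\bar\partial_b=\bar\partial_b\Box$. Hence, on functions,

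$$\big(\Box_1+\tfrac i2T\big)\bar\partial_b+\bar\partial_b\big(\Box-\tfrac i2T\big)=2\,\bar\partial_b\bar\partial_b^*\bar\partial_b+\tfrac i2[T,\bar\partial_b].$$

The last term lies in $\mathcal D^1$ by (2). This identity and its formal adjoint give

$$\Lambda D+D\Lambda=2D^3+B,\qquad B\in\mathcal D^1. \tag{7}$$

Since $\Lambda$ is positive, the anticommutator with $\Lambda$ can be inverted, with a gain of two orders.

**Lemma 4.** *If $A$ has order $1$, there is exactly one operator $Y$ of finite order with $\Lambda Y+Y\Lambda=A$. It has order $-1$.*

*Proof.* Let $(e_j)$ be an orthonormal eigenbasis of $\Lambda$, with eigenvalues $\lambda_j>0$. Its span is dense in every $H^k$. The equation is therefore equivalent to

$$(\lambda_j+\lambda_l)(Ye_j,e_l)=(Ae_j,e_l)\qquad\text{for all }j,l.$$

This proves uniqueness. For $u,v$ in the span of the $e_j$, these matrix entries define the form

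$$(Yu,v)=\int_0^\infty(Ae^{-t\Lambda}u,\ e^{-t\Lambda}v)\,dt .$$

Expansion in the eigenbasis gives $\int_0^\infty\|e^{-t\Lambda}u\|_k^2\,dt=\frac12\|u\|_{k-1}^2$. By Cauchy–Schwarz, for every $k\in\mathbb Z$,

$$|(Yu,v)|\le C_k\int_0^\infty\|e^{-t\Lambda}u\|_k\,\|e^{-t\Lambda}v\|_{1-k}\,dt\le\tfrac12C_k\|u\|_{k-1}\|v\|_{-k}.$$

So the form defines an operator $Y$ of order $-1$. ∎

### Dividing $D$ by $D^2$

Let $F$ be the operator of order $-1$ with $\Lambda F+F\Lambda=2D$, and put $R=D-FD^2$. By (7),

$$[\Lambda,D^2]=[\Lambda D+D\Lambda,\,D]=[B,D],$$

and so

$$\Lambda R+R\Lambda=2D^3+B-(2D-F\Lambda)D^2-FD^2\Lambda=B+F[B,D].$$

The right side has order $1$, so $R$ has order $-1$ by Lemma 4. We have shown that

$$D=FD^2+R,\qquad F\text{ and }R\text{ of order }-1. \tag{8}$$

### Using closed range

Realize $D$ on $L^2$ using the maximal extension of $\bar\partial_b$ and its Hilbert space adjoint. Then $D$ is self-adjoint, and its range is closed by (F3). Let $J$ be its partial inverse, which is bounded and self-adjoint. Let $E=DJ$ be the orthogonal projection onto the range of $D$.

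On $L^2$, with $D$ acting in the sense of distributions, we have $DJ^2=J$ and $DE=D$. Composing (8) on the right with $J^2$ and with $J$ therefore gives

$$J=FE+RJ^2,\qquad E=FD+RJ. \tag{9}$$

Suppose that $J$ and $E$ are bounded on $H^k$, as they are for $k=0$. The first identity shows that $J:H^k\to H^{k+1}$ is bounded. In particular $J$ is bounded on $H^{k+1}$, and by the second identity so is $E$.

By induction, $J:H^k\to H^{k+1}$ is bounded for all $k\ge0$. By duality the same holds for all $k\le-1$. Thus $J$ has order $-1$.

Like $D$, the operator $J$ interchanges functions and forms. Let $N$ be the restriction of $J^2$ to functions, which has order $-2$. On smooth sections we have $D^2J^2=J^2D^2=E$. On functions this reads $\Box N=N\Box=I-S$. ∎

## 5. Proof of Lemma 1

This is a standard energy argument, included so that no part of the proof depends on the Heisenberg calculus.

**Coercivity.** We have $L_\mu=\frac{n+\mu}{2n}\Box+\frac{n-\mu}{2n}\bar\Box$, and both coefficients are positive. Integration by parts gives $(\Lambda u,u)\ge2\varepsilon\|u\|_1^2-C\|u\|_1\|u\|_0$ for smooth $u$ and some $\varepsilon>0$. After adding a large constant to $\Lambda$,

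$$(\Lambda u,u)\ge\varepsilon\|u\|_1^2,\qquad\text{and hence}\qquad\|u\|_1\le\varepsilon^{-1}\|\Lambda u\|_{-1}. \tag{10}$$

**Smooth solutions.** For $\delta>0$, the operator $\Lambda-\delta T^2$ is elliptic and formally self-adjoint, and it satisfies (10) with the same $\varepsilon$. Given a smooth $f$, there is thus a smooth $u_\delta$ with $(\Lambda-\delta T^2)u_\delta=f$. By (2),

$$(\Lambda-\delta T^2)T^ju_\delta=T^jf+\sum_{l<j}A_{jl}T^lu_\delta ,$$

where the $A_{jl}\in\mathcal D^2$ do not depend on $\delta$. By (10) and induction on $j$, each $T^ju_\delta$ is bounded in $H^1$ uniformly in $\delta$.

A weak limit $u$ along a sequence $\delta\to0$ therefore solves $\Lambda u=f$ and has $T^ju\in L^2$ for all $j$. It satisfies

$$(\Lambda-T^2)T^ju=T^jf-T^{j+2}u+\sum_{l<j}A_{jl}T^lu .$$

If all $T^ju$ lie in the ordinary Sobolev space $W^s$, then elliptic regularity and induction on $j$ put them all in $W^{s+2}$. So $u$ is smooth, and $\Lambda$ is a bijection of $C^\infty$.

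**Odd $k$.** We claim that $\|u\|_{k+2}\le C\|\Lambda u\|_k$ for smooth $u$ and $k=-1,1,3,\dots$. The first case is (10). Let $k\geq1$ be odd and assume the claim for $k-2$. Applying it to $u$ and to $Tu$, and using (2), gives

$$\|u\|_k+\|Tu\|_k\le C\|\Lambda u\|_k .$$

The leading part of $\Lambda$ is scalar, and brackets of horizontal fields lie in $C^\infty T+\mathcal D^1$. Hence $[\Lambda,X_aX_b]\in\mathcal D^2T+\mathcal D^3$. Applying the hypothesis to each $X_aX_bu$ gives

$$\|u\|_{k+2}\le C\big(\|\Lambda u\|_k+\|Tu\|_k+\|u\|_{k+1}\big).$$

Integration by parts gives $\|u\|_{k+1}^2\le C\|u\|_k\|u\|_{k+2}$, so the last term can be absorbed. This proves the claim. Hence $\Lambda:H^{k+2}\to H^k$ is an isomorphism for odd $k\ge-1$, and by duality for all odd $k$.

The operator $\Lambda^{-1}$ is bounded, positive and self-adjoint on $L^2$. It is compact, because its square maps $L^2$ boundedly into $H^3$. So it has an orthonormal basis of eigensections. These lie in every $H^k$ and are therefore smooth.

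Put $|u|_k=\|\Lambda^{k/2}u\|_0$. For $k=2j+1$ with $j\in\mathbb Z$, (10) gives

$$|u|_k\asymp\|\Lambda^ju\|_1\asymp\|u\|_k .$$

**Even $k$.** Let $k\ge0$ be even. Clearly $|u|_k\le C\|u\|_k$. Conversely, $\|u\|_k^2=(Au,u)$ for some $A\in\mathcal D^{2k}$. By the odd case,

$$|Au|_{-k+1}\le C|u|_{k+1},\qquad|Au|_{-k-1}\le C|u|_{k-1}.$$

These are weighted $\ell^2$ norms in the eigenbasis, so interpolation gives $|Au|_{-k}\le C|u|_k$. Hence $\|u\|_k^2\le C|u|_k^2$. The case of negative even $k$ follows by duality. ∎

This completes the proof of the theorem.

**Remark.** On the way to (b), [T1] shows that $\Pi$ and $G$ are Heisenberg pseudodifferential operators and that $\Pi-S-\bar S$ is smoothing. Our proof bypasses these intermediate statements, and we do not reprove the second. The first can be recovered from (6), which gives

$$(I-R_0)(I-\Pi)=G_0P,\qquad(I-R_0)G=G_0(I-\Pi).$$

If one imports from [BG] that $N$ and $U^{-1}$ lie in the Heisenberg calculus, then so do $G_0$ and $R_0$. Multiplying on the left by a parametrix of $I-R_0$ and using (d) shows the same for $\Pi$ and $G$.
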